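# Gaussian demixing with maximum likelihood: optimal for two components, suboptimal for more

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether maximum likelihood attains the minimax rate $(d/n)^{1/4}+n^{-1/(4k-2)}$ for estimating, in Wasserstein distance, the mixing distribution of a $k$-component Gaussian location mixture in $\mathbb R^d$. Up to logarithmic factors, the answer is yes for $k=2$ and no for every $k\ge3$.

For collinear means we show that the worst-case rate of the maximum likelihood estimator is $(d/n)^{1/(4k-4)}+n^{-1/(4k-2)}$, up to logarithmic factors. For arbitrary means the same lower bound applies, and we prove an upper bound with $4k-3$ in place of $4k-4$.

The proofs split the noise into its projection on the span of the true means and its antiprojection. They control the latter with an interpolating polynomial. The upper bound for arbitrary means loosely follows a scheme that Ortelli and van de Geer [18] use for trend filtering.

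## 1 Introduction

Let $X_1,\dots,X_n\in\mathbb R^d$ be independent draws from the mixture $\sum_{j=1}^k w_j\,\mathcal N(\theta_j,I_d)$. Demixing is the recovery of the mixing distribution $G^0=\sum_j w_j\delta_{\theta_j}$ from these data. We measure the error in the Wasserstein distance $W_1$, keep $k$ fixed and let $d$ grow with $n$. The means are bounded. We assume neither separation nor a minimal weight.

We show that the maximum likelihood estimator (MLE) is not minimax optimal for this task once $k\ge3$. The loss is polynomial in $n$, and it already occurs for equally weighted, equally spaced means on a line.

Below we recall the minimax rate, review what is known about the MLE, describe our method and explain the failure informally.

### 1.1 The minimax rate

For $k\ge2$, $d\le n$ and means in a ball of fixed radius, Doss, Wu, Yang and Zhou [7, Theorem 1.1] prove that

$$\inf_{\tilde G}\ \sup_{G^0}\ \mathbb E\,W_1(\tilde G,G^0)\asymp (d/n)^{1/4}+n^{-1/(4k-2)}.\tag{1.1}$$

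The exponent attached to the dimension does not deteriorate with $k$. Their estimator combines principal components with a method of moments. Their lower bound comes from two submodels: univariate mixtures and symmetric two-component mixtures. Hence (1.1) also holds when the means are required to be collinear.

### 1.2 Literature review: rates for maximum likelihood in finite mixtures

For $d=1$, the study of rates goes back to Chen [4]. Heinrich and Kahn [10] find the minimax rate, and Wu and Yang [20] attain it with a method of moments. Ho and Nguyen [11] and Manole and Ho [14] give Wasserstein bounds for likelihood estimators in fixed dimension. Nguyen, Le, Rinaldo and Ho [17] express the rate of the MLE in terms of the separation and the smallest weight.

For growing $d$, Wu and Zhou [21] show that EM attains $(d/n)^{1/4}$, up to logarithms, in the model $\frac12\mathcal N(\theta,I_d)+\frac12\mathcal N(-\theta,I_d)$. For general $k$, entropy bounds give the MLE the Hellinger rate $\sqrt{d\log n/n}$ [15, 7]. Moment comparison [20, 7] turns this into the Wasserstein rate $(d\log n/n)^{1/(4k-2)}$.

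This is the best uniform upper bound we know of, and we know of no lower bound for the MLE beyond (1.1). Whether the MLE attains (1.1) was therefore undecided. The recent optimality results of He and Cheng [9] for a moment estimator, and of Hundrieser and Manole [12] for the univariate nonparametric MLE, concern the density.

### 1.3 Antiprojections and interpolation

Ortelli and van de Geer [18], building on Dalalyan, Hebiri and Lederer [5], split the noise into two parts. Its projection on the span of the active dictionary atoms is cheap, because that span has low dimension. Its antiprojection is expensive, but it enters multiplied by a small factor. An interpolating tensor then converts the resulting bound into a rate.

A similar split appears in the nonconvex mixture likelihood. Along the span of the true means the noise has size $n^{-1/2}$. Orthogonally to it, the noise has size $\sqrt{d/n}$. We pass a polynomial curve through the antiprojections of the fitted means. If its coefficients have size $\kappa$, then the orthogonal noise disturbs the fit along the span only by $\kappa\sqrt{d/n}$. A second interpolating polynomial converts errors in the moments into errors in $W_1$. Our upper bound for arbitrary means loosely follows the scheme of [18], but uses none of its theorems.

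### 1.4 How a component gets lost

The following heuristic is made precise in Section 6. A component that is well determined by the data raises the log-likelihood by about $d/2$ by fitting noise, as Wilks' theorem suggests. A spare component can instead fit the leading eigenvector of the sample covariance of the noise, and it then gains about $d$. The likelihood is thus willing to pay a Kullback–Leibler divergence of order $d/n$ to describe the truth with only $k-1$ components. For $k$ means at distance $\epsilon$ from each other, the price is of order $\epsilon^{4k-4}$. A component is therefore lost at $\epsilon\asymp(d/n)^{1/(4k-4)}$.

### 1.5 Contributions and borrowed tools

The new steps are the comparison of the two gains above, the interpolating curve, and a reflection argument that removes the dimension from the leading noise term of the highest moment.

Several tools come from elsewhere. The use of Gauss quadrature and of interpolated step functions follows [20], and Lemma 4.3 refines their moment comparison. Expansions of a mixture likelihood in moments appear in [3, 13]. Lemma 5.1 is standard, cf. [19, 7]. Lemma 6.4(iii) is a sample-covariance version of the known maximum of a random quadratic form with a linear term on the sphere, cf. [8].

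### 1.6 Organization of the paper

Section 2 fixes the notation and Section 3 previews the results. Sections 4 and 5 contain the deterministic and the probabilistic tools. The lower bound is proved in Section 6 and the upper bounds in Section 7. Section 8 says what remains open. The lemmas are proved in the appendices.

## 2 Model, notation and estimator

### 2.1 Mixing distributions

Fix $k\ge2$ and $R>0$, and let $2\le d\le n$. Let $\mathcal G_k(R)$ be the set of probability measures on $\{\theta\in\mathbb R^d:|\theta|\le R\}$ with at most $k$ atoms. Let $\mathcal G_k^{\rm lin}(R)$ consist of those whose atoms lie on a line. Note that $\mathcal G_2^{\rm lin}(R)=\mathcal G_2(R)$.

With $\varphi$ the standard normal density, we write

$$L_\theta(x)=e^{\theta\cdot x-|\theta|^2/2},\qquad L_G=\int L_\theta\,dG(\theta),\qquad f_G=L_G\,\varphi .$$

The law with density $f_G$ is $P_G$. The data have law $P=P_{G^0}$ with $G^0\in\mathcal G_k(R)$, and $P_n$ is their empirical measure. The Hellinger distance to the truth is $\mathsf H(G)=\|\sqrt{f_G}-\sqrt{f_{G^0}}\|_{L^2}$.

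The Hermite polynomials are defined by $e^{ay-a^2/2}=\sum_r a^r\,{\rm He}_r(y)/r!$. For standard normal $\xi$ they satisfy $\mathbb E\,{\rm He}_r(a+\xi)=a^r$ and $\mathbb E\,{\rm He}_r(\xi){\rm He}_s(\xi)=r!\,1_{\{r=s\}}$.

Throughout,

$$\eta=\sqrt{d/n},\qquad \tau=\log n .$$

The constants $c,C>0$ depend only on $k$, on the fixed radii and, in Section 6, on a fixed distribution $\nu$. We write $x\preceq x'$ if $x\le C\tau^Cx'$, and $x=\tilde O(x')$ if $|x|\preceq x'$. We assume that $n$ exceeds a large constant.

### 2.2 Estimator

Let $\ell_n(G)=P_n\log(f_G/f_{G^0})$.

**Definition 2.1 (Maximum likelihood estimator).** Fix $\bar R\in(R,\infty)$. The MLE $\hat G$ is any measurable maximizer of $\ell_n$ over $\mathcal G_k(\bar R)$.

The lower bound of Section 6 also holds for $\bar R=R$ and for $\bar R=\infty$.

### 2.3 Active subspace

An active subspace is a linear subspace $V$ that contains the atoms of $G^0$ and has $1\le\dim V\le k-1$. One exists after the origin is moved to an atom of $G^0$.

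We write $\theta=(a,b)$ and $x=(y,z)$ in $V\times V^\perp$. Then $y_i=a_i^0+\xi_i$, where $a_i^0\sim G^0$, the vectors $\xi_i$ and $z_i$ are standard normal, and all are independent. We also apply $P$ and $P_n$ to functions of $(x,\xi)$.

For a mixing distribution $G$, let $G_V$ be its image under $(a,b)\mapsto a$. Given a unit vector $u\in V$, let $\mu$ and $\mu^0$ be the laws of $\alpha=u\cdot a$ under $G$ and $G^0$. We set

$$\Delta_r=\int\alpha^r\,d(\mu-\mu^0),\qquad B_r=\int\alpha^r\,b\,dG,\qquad \Sigma=\int bb^\top dG,$$

and

$$\Delta=\max_{r\le 2k-2}|\Delta_r|,\qquad B=\max_{r\le k-1}|B_r| .$$

If $\dim V=1$, we identify $V$ with $\mathbb R$, so that $\alpha=a$.

## 3 Contributions

- For every $k\ge3$, the MLE misses the minimax rate (Theorem 6.1).
- For collinear means we find its worst-case rate up to logarithms. In particular, it is minimax optimal up to logarithms for $k=2$ (Theorem 7.1(ii)).
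- For arbitrary means we improve the known upper bound by a power of $d/n$ in the dimension-dependent term (Theorem 7.1(i)).

### 3.1 Preview of the results

**Theorem 3.1 (Risk of the MLE, simplified).** *Let $\psi_m=(d/n)^{1/m}+n^{-1/(4k-2)}$. For $k\ge2$ and $2\le d\le n$,*

$$\psi_{4k-4}\ \preceq\sup_{G^0\in\mathcal G_k^{\rm lin}(R)}\mathbb E\,W_1(\hat G,G^0)\ \preceq\ \psi_{4k-4}$$

*and*

$$\psi_{4k-4}\ \preceq\sup_{G^0\in\mathcal G_k(R)}\mathbb E\,W_1(\hat G,G^0)\ \preceq\ \psi_{4k-3}.$$

*Proof.* See Subsection 7.5. ∎

Table 1 compares the exponents.

| | minimax | MLE, collinear means | MLE, general upper bound | earlier upper bound |
|---|---|---|---|---|
| $k=2$ | $1/4$ | $1/4$ | $1/4$ | $1/6$ |
| $k=3$ | $1/4$ | $1/8$ | $1/9$ | $1/10$ |
| $k=4$ | $1/4$ | $1/12$ | $1/13$ | $1/14$ |

*Table 1: The exponent of $d/n$ in the worst-case risk.*

For $k\ge3$, the MLE is polynomially suboptimal whenever $d\asymp n^s$ with $1/(2k-1)<s<1$. For example, if $k=3$ and $d\asymp n^{3/5}$, the minimax risk is of order $n^{-1/10}$. The worst-case risk of the MLE is then at least of order $n^{-1/20}$. On the other hand, the MLE is optimal up to logarithms for $d\le n^{1/(4k-2)}$.

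## 4 Interpolation

Both the lower and the upper bounds are governed by one quantity.

**Definition 4.1 (Squared length of the antiprojection).** For a probability measure $\mu$ on $\mathbb R$ with at most $k$ atoms, let

$$h(\mu)=\min\Big\{\int q^2\,d\mu:\ q\text{ is a monic polynomial of degree }k-1\Big\}.$$

Thus $h(\mu)$ is the squared distance in $L^2(\mu)$ from $\alpha^{k-1}$ to the polynomials of lower degree. It is positive exactly when $\mu$ has $k$ atoms.

Suppose that $G=\sum_{j=1}^kw_j\delta_{(a_j,b_j)}$ has $h=h(\mu)>0$. Then the points $\alpha_j=u\cdot a_j$ are distinct. There is a unique $V^\perp$-valued polynomial

$$b(\alpha)=\sum_{r=0}^{k-1}\beta_r\alpha^r\qquad\text{with}\qquad b(\alpha_j)=b_j\ \text{ for all } j .$$

We call it the *interpolating curve*. We write $\beta=\beta_{k-1}$ and $p(\alpha)=\prod_j(\alpha-\alpha_j)$.

**Lemma 4.2 (The interpolating curve).** *Let $h>0$ and $\max_j|\alpha_j|\le D\le1$. Then:*

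*(i) $1/h=\sum_j 1/(w_j\,p'(\alpha_j)^2)$ and $h\le D^{2k-2}$;*

*(ii) $|\beta_r|\le CD^{k-1-r}B/h$ for $0\le r\le k-1$;*

*(iii) $|B_{k-1}-h\beta|+|B_k|\le CDB$;*

*(iv) $\Sigma-h\beta\beta^\top$ is positive semidefinite with trace at most $CD^2B^2/h$.*

*Proof.* See Appendix A.1. ∎

**Lemma 4.3 (From moments to $W_1$).** *Let $\mu$ and $\mu^0$ have at most $k$ atoms each, and let $0$ be an atom of $\mu^0$. Let $D\in(0,C]$ be the largest absolute value of an atom of $\mu$ or $\mu^0$. Then $W=W_1(\mu,\mu^0)$ satisfies $W\le2D$ and*

$$W^{2k-2}\le C\big(\Delta+|\Delta_{2k-1}|/D\big),\tag{4.1}$$

$$W^{2k-2}\le C\big(\Delta+h(\mu)\big).\tag{4.2}$$

*Proof.* See Appendix A.2. ∎

## 5 The random part

In this section $G^0$ and $G$ belong to $\mathcal G_k(R_1)$ for a fixed $R_1<\infty$.

**Lemma 5.1 (Likelihood, Hellinger distance and moments).** *Let $1\le d\le n$.*

*(i) With probability at least $1-C/n$, all $G$ satisfy $\ell_n(G)\le-\mathsf H^2(G)/2+Cd\tau/n$.*

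*(ii) For $r\le2k-1$ and unit vectors $u_1,\dots,u_r$,*

$$\Big|\int\prod_{l=1}^r(u_l\cdot\theta)\,d(G-G^0)\Big|\le C\,\mathsf H(G).$$

*Proof.* See Appendix B.1. ∎

The matrix $\Sigma$ has rank at most $k$, and $b=0$ under $G^0$. Hence, on the event in (i), every $G$ with $\ell_n(G)\ge0$ satisfies, for every $u$,

$$\mathsf H(G)+\Delta+|\Delta_{2k-1}|+B+\operatorname{tr}\Sigma\le C\eta\sqrt\tau .\tag{5.1}$$

In high dimensions a fitted mean can align with a few observations. We therefore treat observations with a large component along the fitted means separately.

A *frame* is a matrix $U$ with $k+1$ columns in $V^\perp$ whose nonzero columns are orthonormal. Given a frame, we put

$$t=t(x)=\max\{1,|y|,|U^\top z|\}.$$

Then $|b\cdot z|\le|b|\,t$ for all $b$ in the range of $U$. Functions of $(x,\xi)$ are considered only where $y-\xi$ is an atom of $G^0$.

**Definition 5.2 (Admissible family).** Let $\{g_\omega\}$ be a nonrandom family of functions of $(x,\xi)$, indexed by a subset of $[-C,C]^m$ with $m\le Cd$. Let the coordinates of $\omega$ include the entries of a frame, which defines $t=t_\omega$. The family is admissible if

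- $|g_\omega|\le n^Ce^{Ct}$ everywhere, and
- $|g_\omega-g_{\omega'}|\le n^C|\omega-\omega'|$ wherever $|x|\le n$ and $t_\omega,t_{\omega'}\le2\tau$.

For a member $g$ of such a family we set

$$\|g\|_{\rm in}=\sup_{t\le2\tau}|g|,\qquad \|g\|_{\rm out}=\sup_{t>\tau,\ |y|\le\tau}|g|/t^2 .$$

**Remark (The Lipschitz condition).** In all our applications the second condition holds for the same reason. On $\{t\le2\tau\}$ the function is built from polynomials in $(\omega,x,\xi)$ of bounded degree, and from exponentials of such polynomials whose values stay bounded. The operations used are sums, products, clipping, integration over a fixed circle, and reciprocals and logarithms of quantities of modulus at least $\tau^{-C}$. Each preserves a Lipschitz constant that is polynomial in $n$.

**Lemma 5.3 (Noise bound).** *Let $\{g_\omega\}$ be admissible.*

*(i) With probability at least $1-C/n$, all members $g$ satisfy*

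$$|(P_n-P)g|\preceq\eta\|g\|_{\rm in}+\eta^2\|g\|_{\rm out}+n^{-2}.$$

*(ii) The set $\{t>\tau\}$ contributes at most $n^{-3}$ to $P|g|$. If $g$ depends on $x$ only, the same holds for $P_G|g|$, and*

$$|(P-P_G)g|\le2\,\mathsf H(G)\|g\|_{\rm in}+n^{-2}.$$

*Part (ii) uses only the bound $|g|\le n^Ce^{Ct}$.*

*Proof.* See Appendix B.2. ∎

## 6 Suboptimality

We first state the result. We then approximate the likelihood by a quadratic form, bound the noise in that form, and combine the two steps in Subsection 6.5.

### 6.1 Main result

**Theorem 6.1 (The likelihood prefers a wrong configuration).** *Let $k\ge3$, and let $\nu$ be a probability measure on $[-1,1]$ with exactly $k$ atoms. Define $\epsilon>0$ by*

$$\epsilon^{2k-2}\,h(\nu)=(k-1)!\,\sqrt{d/n},$$

*and let $G^0$ be the image of $\nu$ under $\alpha\mapsto\epsilon\alpha e_1$. There are constants $c,A>0$ such that the following holds with probability tending to one, as $n\to\infty$ with $\log^An\le d\le n/\log^An$.*

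*There exists $\tilde G\in\mathcal G_k(2\epsilon)$, with all weights at least $c$, such that*

$$n\ell_n(\tilde G)\ \ge\ \frac d{10}+\sup\big\{n\ell_n(G):\ G\in\mathcal G_k(\infty),\ W_1(G,G^0)\le c\epsilon\big\}.$$

*In particular, $W_1(\hat G,G^0)>c\epsilon\asymp(d/n)^{1/(4k-4)}$.*

*Proof.* See Subsection 6.5. ∎

**Remark (Variants of the MLE).** The conclusion also holds for the MLE without a constraint on the means, for the MLE whose weights are bounded below by a small constant, and for any estimator whose log-likelihood falls short of the maximum by less than $d/10$.

### 6.2 Some definitions

We take $V=\mathbb Re_1$. We choose $A$ so large that $\epsilon\tau\le1$, and that $\epsilon$ and $d^{-1/2}$ tend to zero even after multiplication by the powers of $\tau$ that occur below. Note that $\epsilon^{2k-2}\asymp\eta$ and $h(\mu^0)=(k-1)!\,\eta$.

The relevant parts of the noise are

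$$N_r=\frac{P_n[z\,{\rm He}_r(\xi)]}{\sqrt{r!}}\quad(0\le r\le k-1),\qquad S=P_n[zz^\top]-I .\tag{6.1}$$

**Definition 6.2 (Quadratic likelihood).** Let $\mathcal A$ be the set of $G\in\mathcal G_k(2\epsilon)$ with $\max\{\Delta,B,\operatorname{tr}\Sigma\}\le\eta\tau$. For $G\in\mathcal A$, let

$$\Lambda(G)=-\sum_{r=1}^{2k-2}\frac{\Delta_r^2}{2\,r!}+\sum_{r=0}^{k-1}\Big(\frac{B_r\cdot N_r}{\sqrt{r!}}-\frac{|B_r|^2}{2\,r!}\Big)+\frac{\operatorname{tr}(\Sigma S)}2-\frac{\operatorname{tr}(\Sigma^2)}4 .$$

### 6.3 Approximating the likelihood

**Lemma 6.3 (Quadratic approximation).** *In the setting of Theorem 6.1,*

$$\sup_{G\in\mathcal A}|\ell_n(G)-\Lambda(G)|=o_P(\eta^2).$$

*Proof.* See Appendix C.1. ∎

### 6.4 The antiprojected noise

**Lemma 6.4 (Sharp constants).** *Let $d\to\infty$ and $d/n\to0$. Then:*

*(i) $|N_r|=(1+o_P(1))\eta$ for $r\le k-1$;*

*(ii) $\|S\|_{\rm op}\le(2+o_P(1))\eta$ and $\lambda_{\max}(S)=(2+o_P(1))\eta$;*

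*(iii) uniformly over unit vectors $v\in V^\perp$ and over $\lambda_1,\lambda_2\ge0$,*

$$\lambda_1\,v\cdot N_{k-1}+\tfrac12\lambda_2\,v^\top Sv\le(1+o_P(1))\,\eta\sqrt{\lambda_1^2+\lambda_2^2}.$$

*Proof.* See Appendix C.2. ∎

Part (iii) says that a single direction cannot fully exploit both $N_{k-1}$ and $S$.

### 6.5 Proof of Theorem 6.1

**Configurations close to the truth.** Let $G$ have at most $k$ atoms and satisfy $W_1(G,G^0)\le c\epsilon$. An atom of $G^0$ with weight $w$ has an atom of $G$ within distance $c\epsilon/w$. For small $c$ these $k$ neighbourhoods are disjoint, so they contain all atoms of $G$. Hence $G\in\mathcal G_k(2\epsilon)$.

After rescaling by $\epsilon$, the atoms and weights of $\mu$ tend to those of $\nu$ as $c\to0$. By Lemma 4.2(i), we can fix $c$ so that

$$\gamma:=\frac{h(\mu)}{(k-1)!\,\eta}\in\big[\tfrac12,\tfrac32\big].$$

We claim that, uniformly over such $G$,

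$$\ell_n(G)\le\Big(\frac{k-1}2+\frac{13}{16}+o_P(1)\Big)\eta^2 .\tag{6.2}$$

We may assume $\ell_n(G)\ge0$. Then $G\in\mathcal A$ by (5.1), and by Lemma 6.3 it suffices to bound $\Lambda(G)$.

The first sum in $\Lambda(G)$ is nonpositive. In the second sum, each of the $k-1$ terms with $r\le k-2$ is at most $|N_r|^2/2=(\frac12+o_P(1))\eta^2$.

In the remaining terms we replace $B_{k-1}$ by $h\beta$ and $\Sigma$ by $h\beta\beta^\top$. By Lemma 4.2(iii) and (iv) with $D=2\epsilon$, and by Lemma 6.4, the error is $\tilde O(\epsilon\eta^2)=o(\eta^2)$. Write $\beta=|\beta|v$ with $|v|=1$, and put $\sigma=h|\beta|^2/\eta$. The remaining terms become

$$\eta\Big(\sqrt{\gamma\sigma}\;v\cdot N_{k-1}+\frac\sigma2\,v^\top Sv\Big)-\eta^2\Big(\frac{\gamma\sigma}2+\frac{\sigma^2}4\Big).$$

We apply Lemma 6.4(iii) and the inequality $\sqrt{\gamma\sigma+\sigma^2}\le\sigma+\gamma/2$. The display is then at most $\eta^2$ times

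$$\max_{\sigma\ge0}\Big\{(1+o_P(1))\Big(\sigma+\frac\gamma2\Big)-\frac{\gamma\sigma}2-\frac{\sigma^2}4\Big\}=\frac34+\frac{(\gamma-1)^2}4+o_P(1)\le\frac{13}{16}+o_P(1).$$

This proves (6.2).

**The competitor.** Let $\sum_{j=1}^{k-1}w_j\delta_{\alpha_j}$ be the $(k-1)$-point Gauss quadrature of $\nu$. Its nodes are the roots of the minimizer $q$ in Definition 4.1, and they are distinct and lie in $[-1,1]$. Its weights are positive, and it shares the moments of $\nu$ up to order $2k-3$. Integrating $q^2$ shows that its moment of order $2k-2$ is smaller than that of $\nu$ by $h(\nu)$.

Let $b_1,\dots,b_{k-1}\in V^\perp$ solve the Vandermonde system

$$\sum_{j=1}^{k-1}w_j(\epsilon\alpha_j)^r\,b_j=\sqrt{r!}\,N_r,\qquad 0\le r\le k-2 .$$

With probability tending to one, $|b_j|\le C\eta/\epsilon^{k-2}\le C\epsilon^k$.

Let $v$ be a unit eigenvector of $S$ for $\lambda_{\max}(S)$. We start from $\sum_jw_j\delta_{(\epsilon\alpha_j,b_j)}$ and split its first atom into two atoms of weight $w_1/2$, located at

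$$\big(\epsilon\alpha_1,\ b_1\pm\sqrt{2\eta/w_1}\;v\big).$$

Call the result $\tilde G$. It has $k$ atoms, and its weights depend only on $\nu$. Since $\sqrt\eta\asymp\epsilon^{k-1}$ and $k\ge3$, it belongs to $\mathcal G_k(2\epsilon)$. For $\tilde G$ we have

- $\Delta_r=0$ for $r\le2k-3$, and $\Delta_{2k-2}=-(k-1)!\,\eta$;
- $B_r=\sqrt{r!}\,N_r$ for $r\le k-2$, and $|B_{k-1}|\le C\epsilon\eta$;
- $\Sigma-2\eta vv^\top$ is positive semidefinite with trace at most $C\epsilon^2\eta$.

Thus $\tilde G\in\mathcal A$. Lemmas 6.3 and 6.4 give

$$\frac{\ell_n(\tilde G)}{\eta^2}=-\frac12\binom{2k-2}{k-1}^{-1}+\frac{k-1}2+(2-1)+o_P(1)\ \ge\ \frac{k-1}2+\frac{11}{12}+o_P(1).$$

We compare this with (6.2). Since $n\eta^2=d$ and $\frac{11}{12}-\frac{13}{16}=\frac5{48}>\frac1{10}$, the theorem follows. ∎

## 7 Upper bounds

### 7.1 Main result

**Theorem 7.1 (Rates of the MLE).** *Let $k\ge2$, $2\le d\le n$ and $G^0\in\mathcal G_k(R)$. With probability at least $1-C/n$:*

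*(i) $W_1(\hat G,G^0)\preceq(d/n)^{1/(4k-3)}+n^{-1/(4k-2)}$;*

*(ii) if $G^0\in\mathcal G_k^{\rm lin}(R)$, then $W_1(\hat G,G^0)\preceq(d/n)^{1/(4k-4)}+n^{-1/(4k-2)}$.*

*Proof.* See Subsections 7.2–7.4. ∎

### 7.2 Reduction to a flat interpolating curve

We move the origin to an atom of $G^0$ and choose an active subspace $V$. In case (ii) we take $\dim V=1$. We use Section 5 with $R_1=R+\bar R$ and work on the event where $\hat G$ satisfies (5.1). The quantities of Sections 2.3 and 4 now refer to $\hat G$.

Choose a unit vector $u\in V$ such that $|u\cdot(a-a')|\ge c|a-a'|$ for all $a,a'$ among the atoms of $\hat G_V$ and $G^0$. By a union bound, a uniformly distributed $u$ has this property with positive probability when $c$ is small. Couplings of $\mu$ and $\mu^0$ then lift to $V$. With $W=W_1(\mu,\mu^0)$ we get

$$W_1(\hat G,G^0)\le CW+\sqrt{\operatorname{tr}\Sigma}\preceq W+(d/n)^{1/4}.$$

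It therefore suffices to bound $W$. We may assume $W>0$. Let $D$ be as in Lemma 4.3, and let $h=h(\mu)$.

**Definition 7.2 (Regular fit).** We call $\hat G$ regular if $D\le1/\tau$ and $h\ge\eta\tau^2$.

If $\hat G$ is not regular, then (5.1) together with (4.1) or (4.2) gives $W^{2k-2}\preceq\eta$. This is enough for both parts of Theorem 7.1.

If $\hat G$ is regular, then Lemma 4.2 and (5.1) give

$$|\beta_r|\le\kappa D^{k-1-r}\quad\text{with}\quad\kappa:=\frac{\eta\tau}h\le\frac1\tau,\qquad\text{and}\qquad\eta\le h\le D^2 .\tag{7.1}$$

For every atom $a$ of $\hat G_V$ or $G^0$, the point $(a,b(u\cdot a))$ is then within $C/\tau$ of an atom of $G^0$. Since $\bar R>R$, it is an interior point of the ball over which we maximize.

### 7.3 Arbitrary means

We compare $\hat G$ with the measure obtained by lifting $G^0$ along the interpolating curve of $\hat G$.

**Lemma 7.3 (The antiprojected noise is scaled by $\kappa$).** *With probability at least $1-C/n$, if $\hat G$ is regular, then*

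$$\mathsf H(\hat G_V)\preceq\kappa\eta+n^{-1/2}.$$

*Proof.* See Appendix D.1. ∎

*Proof of Theorem 7.1(i).* Let $\hat G$ be regular. By (4.1), the bound $W\le2D$ and Lemma 5.1(ii), we have $W^{2k-1}\le C\,\mathsf H(\hat G_V)$. By (4.2) and (5.1), we have $W^{2k-2}\le Ch$. Lemma 7.3 now gives

$$W^{2k-1}\preceq\frac{\eta^2}{W^{2k-2}}+n^{-1/2}.$$

Hence $W\preceq\eta^{2/(4k-3)}+n^{-1/(4k-2)}$. ∎

### 7.4 Collinear means

Now $V=\mathbb R$. In view of (4.1), we need a bound on $\Delta_{2k-1}$ that is better than (5.1). We obtain it from the score equations.

Let $S$ and $N_{k-1}$ be as in (6.1), and put $N=N_{k-1}/\sqrt{(k-1)!}$. For $\beta\in V^\perp$, let $Q_\beta(y,z)$ be the coefficient of $a^{2k-1}$ in $L_{(a,\,a^{k-1}\beta)}(y,z)$. Explicitly,

$$Q_\beta(y,z)=\sum_{r+j(k-1)=2k-1}\frac{{\rm He}_r(y)\ |\beta|^j\,{\rm He}_j(\beta\cdot z/|\beta|)}{r!\,j!}.\tag{7.2}$$

This is a polynomial in $y$, $\beta\cdot z$ and $|\beta|^2$. Let $\bar Q_\beta$ be the same polynomial with $\xi$ in place of $y$, and with both $\xi$ and $\beta\cdot z$ clipped to $[-3\tau,3\tau]$. It changes sign under the reflection

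$$(\xi,z)\mapsto(-\xi,\,(-1)^{k-1}z).\tag{7.3}$$

In particular $P\bar Q_\beta=0$.

**Lemma 7.4 (Approximate score equations).** *With probability at least $1-C/n$, if $\hat G$ is regular, then the leading coefficient $\beta$ of its interpolating curve satisfies*

$$\Big|N+S\beta-\frac{B_{k-1}}{(k-1)!}-\Sigma\beta\Big|\preceq\eta D\tag{7.4}$$

*and, for all $\beta'\in V^\perp$ with $|\beta'|\le1$,*

$$\big|(P_{\hat G}-P)Q_\beta-P_n\bar Q_{\beta'}\big|\preceq\eta\,\big(D+|\beta-\beta'|\big).\tag{7.5}$$

*Proof.* See Appendix D.2. ∎

Equation (7.4) will place $\beta$ near the one-parameter family $\beta(\lambda)=(\lambda I-S)^{-1}N$. This family does not change when the reflection (7.3) is applied to any of the observations.

**Lemma 7.5 (No dimension factor along the family).** *With probability at least $1-C/n$, we have $\max\{\|S\|_{\rm op},|N|\}\le\eta\tau$ and*

$$\sup_{2\eta\tau\le\lambda\le2}|P_n\bar Q_{\beta(\lambda)}|\preceq n^{-1/2}.$$

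*Proof.* See Appendix D.3. ∎

*Proof of Theorem 7.1(ii).* Let $\hat G$ be regular, and put

$$\lambda=h\Big(\frac1{(k-1)!}+|\beta|^2\Big)\in[2\eta\tau,2].$$

By Lemma 4.2(iii) and (iv), equation (7.4) reads $|(\lambda I-S)\beta-N|\preceq\eta D$. Since $\|(\lambda I-S)^{-1}\|_{\rm op}\le1/(\eta\tau)$, we obtain $|\beta(\lambda)|\le1$ and $|\beta-\beta(\lambda)|\preceq D$. Then (7.5) and Lemma 7.5 give

$$|(P_{\hat G}-P)Q_\beta|\preceq\eta D+n^{-1/2}.$$

On the other hand, (7.2) gives

$$(P_{\hat G}-P)Q_\beta=\frac{\Delta_{2k-1}}{(2k-1)!}+\frac{\beta\cdot B_k}{k!}+\frac12\int a(\beta\cdot b)^2\,d\hat G+\frac{1_{\{k=2\}}}6\int(\beta\cdot b)^3\,d\hat G .$$

The second term is $\tilde O(\eta D)$ by Lemma 4.2(iii). On the support of $\hat G$ we have $|a|\le D$ and $|b|\le kD$. So the last two terms are at most $CD\operatorname{tr}\Sigma\preceq\eta D$ in absolute value. Therefore

$$|\Delta_{2k-1}|\preceq\eta D+n^{-1/2}.$$

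By (4.1) and $W\le2D$, we get $W^{2k-2}\preceq\eta+n^{-1/2}/W$. Hence $W\preceq\eta^{1/(2k-2)}+n^{-1/(4k-2)}$. ∎

### 7.5 Proof of Theorem 3.1

The upper bounds follow from Theorem 7.1, because $W_1(\hat G,G^0)\le R+\bar R$.

For the lower bounds it suffices to consider $\mathcal G_k^{\rm lin}(R)$. By (1.1), the worst-case risk over this class is at least $c\psi_4$. This settles three cases, in each of which $\psi_{4k-4}\preceq\psi_4$: the case $k=2$, the case $d<\tau^A$, and the case $d>n/\tau^A$.

In the remaining case, Theorem 6.1 adds the lower bound $c(d/n)^{1/(4k-4)}$. This bound is uniform in $d$ for large $n$, because the theorem holds along every sequence in the stated range. ∎

## 8 Conclusion

Maximum likelihood attains the minimax rate for the mixing distribution in all dimensions $d\le n$, up to logarithms, when there are two components. It fails to do so for any larger number of components. The reason is that the likelihood gains more from a spurious principal component than from a weak true one.

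Two points remain unresolved. Our upper bounds contain logarithmic factors, which we have not optimized. Moreover, for $k\ge3$ and means that are not collinear, we locate the exponent of $d/n$ only between $1/(4k-3)$ and $1/(4k-4)$. The reflection argument that closes this gap on a line does not carry over directly.

## References

[1] R. J. Adler and J. E. Taylor. *Random Fields and Geometry*. Springer, 2007.

[2] Z. D. Bai and Y. Q. Yin. Convergence to the semicircle law. *Ann. Probab.* 16, 1988.

[3] A. S. Bandeira, J. Niles-Weed and P. Rigollet. Optimal rates of estimation for multi-reference alignment. *Math. Stat. Learn.* 2, 2020.

[4] J. Chen. Optimal rate of convergence for finite mixture models. *Ann. Statist.* 23, 1995.

[5] A. S. Dalalyan, M. Hebiri and J. Lederer. On the prediction performance of the Lasso. *Bernoulli* 23, 2017.

[6] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.

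[7] N. Doss, Y. Wu, P. Yang and H. H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. *Ann. Statist.* 51, 2023.

[8] Y. V. Fyodorov and P. Le Doussal. Topology trivialization and large deviations for the minimum in the simplest random optimization. *J. Stat. Phys.* 154, 2014.

[9] H. He and G. Cheng. Sharp proper estimation of fixed-component Gaussian location mixtures in polynomial time. arXiv:2608.12701, 2026.

[10] P. Heinrich and J. Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* 46, 2018.

[11] N. Ho and X. Nguyen. On strong identifiability and convergence rates of parameter estimation in finite mixtures. *Electron. J. Stat.* 10, 2016.

[12] S. Hundrieser and T. Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109, 2026.

[13] A. Katsevich and A. S. Bandeira. Likelihood maximization and moment matching in low SNR Gaussian mixture models. *Comm. Pure Appl. Math.* 76, 2023.

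[14] T. Manole and N. Ho. Refined convergence rates for maximum likelihood estimation under finite mixture models. *ICML*, 2022.

[15] C. Maugis and B. Michel. A non asymptotic penalized criterion for Gaussian mixture model selection. *ESAIM Probab. Stat.* 15, 2011.

[16] C. A. Micchelli. A constructive approach to Kergin interpolation in $\mathbb R^k$: multivariate B-splines and Lagrange interpolation. *Rocky Mountain J. Math.* 10, 1980.

[17] H. Nguyen, D. Le, A. Rinaldo and N. Ho. On the geometry of separation in finite Gaussian mixtures. arXiv:2606.16179, 2026.

[18] F. Ortelli and S. van de Geer. Tensor denoising with trend filtering. arXiv preprint, 2021.

[19] W. H. Wong and X. Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* 23, 1995.

[20] Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 2020.

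[21] Y. Wu and H. H. Zhou. Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. *Math. Stat. Learn.* 4, 2021.

## A Proofs of Section 4

### A.1 Proof of Lemma 4.2

For a polynomial $q$ of degree at most $k-1$, the coefficient of $\alpha^{k-1}$ is $\sum_jq(\alpha_j)/p'(\alpha_j)$. The values $q(\alpha_j)$ can be chosen freely, so the Cauchy–Schwarz inequality gives the formula for $1/h$. The choice $q=\alpha^{k-1}$ gives $h\le D^{2k-2}$. This proves (i).

Define

$$p_j(\alpha)=\frac{p(\alpha)}{\alpha-\alpha_j},\qquad\lambda_j=\frac h{w_jp'(\alpha_j)^2},\qquad c_j=\int p_j(\alpha)\,b\,dG=w_jp'(\alpha_j)\,b_j .$$

The $\lambda_j$ are positive and sum to one. The polynomial $p_j$ is monic, and its coefficient of $\alpha^r$ is $O(D^{k-1-r})$. Hence $|c_j-B_{k-1}|\le CDB$.

Lagrange's formula reads

$$h\,b(\alpha)=\sum_j\lambda_j\,c_j\,p_j(\alpha).$$

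This gives (ii). It also gives $h\beta=\sum_j\lambda_jc_j$, and so $|B_{k-1}-h\beta|\le CDB$. The bound on $B_k$ follows from $\int p(\alpha)\,b\,dG=0$, since the non-leading coefficients of $p$ are $O(D)$.

Finally,

$$\Sigma=\frac1h\sum_j\lambda_jc_jc_j^\top=h\beta\beta^\top+\frac1h\sum_j\lambda_j(c_j-h\beta)(c_j-h\beta)^\top,$$

which gives (iv). ∎

### A.2 Proof of Lemma 4.3

The bound $W\le2D$ is clear. Let $\alpha_1<\dots<\alpha_m$, with $m\le2k$, be all the atoms of $\mu$ and $\mu^0$. Put $F_i=(\mu-\mu^0)((-\infty,\alpha_i])$. Then $W=\sum_i|F_i|(\alpha_{i+1}-\alpha_i)$. Choose $i$ such that $|F_i|\,\delta\ge W/(2k)$, where $\delta=\alpha_{i+1}-\alpha_i$. Let $\phi=1_{(-\infty,\alpha_i]}$.

Consider a divided difference of $\phi$ of order $r\ge1$ on consecutive nodes. It vanishes unless the nodes include $\alpha_i$ and $\alpha_{i+1}$, and in that case they span a length of at least $\delta$. By induction it is at most $(2/\delta)^r$ in absolute value. If $m=2k$, the divided difference of order $2k-1$ is at most $2(2/\delta)^{2k-2}/D$, because $\alpha_m-\alpha_1\ge D$.

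Newton's interpolation formula gives

$$F_i=\sum_{r=1}^{m-1}\phi[\alpha_1,\dots,\alpha_{r+1}]\int\prod_{l\le r}(\alpha-\alpha_l)\,d(\mu-\mu^0).$$

In absolute value, the integral is at most $C\Delta$ for $r\le2k-2$, and at most $|\Delta_{2k-1}|+CD\Delta$ for $r=2k-1$. Since $|F_i|\le1$ and $\delta\le C$,

$$(|F_i|\,\delta)^{2k-2}\le|F_i|\,\delta^{2k-2}\le C\big(\Delta+|\Delta_{2k-1}|/D\big).$$

This proves (4.1).

For (4.2), take a minimizer $q$ in Definition 4.1 with all roots in $[-D,D]$. If $\mu$ has $k$ atoms, this is its orthogonal polynomial. Otherwise we take $q$ vanishing on the support of $\mu$. Then $\int q^2d\mu^0\le h(\mu)+C\Delta$, and so

$$\Big|\int\alpha\,q^2\,d(\mu-\mu^0)\Big|\le D\,(2h(\mu)+C\Delta).$$

The polynomial $\alpha q^2-\alpha^{2k-1}$ has degree at most $2k-2$ and coefficients $O(D)$. Hence $|\Delta_{2k-1}|\le CD(\Delta+h(\mu))$. Inserting this into (4.1) proves (4.2). ∎

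## B Proofs of Section 5

### B.1 Proof of Lemma 5.1

(i) For a fixed $G'$ we have $\mathbb E\,e^{n\ell_n(G')/2}=(1-\mathsf H^2(G')/2)^n$. By Markov's inequality, $\ell_n(G')\le-\mathsf H^2(G')+2s/n$ with probability at least $1-e^{-s}$.

Given $G$, move its atoms to an $n^{-4}$-net of the ball, round its weights up to multiples of $n^{-4}$, and renormalize. The resulting $G'$ ranges over at most $n^{Cd}$ measures, and $\|f_G-f_{G'}\|_{L^1}\le Cn^{-4}$. Hence $\mathsf H^2(G')\ge\mathsf H^2(G)/2-Cn^{-4}$.

The weights satisfy $w_j\le(1+kn^{-4})w_j'$. So $\ell_n(G)\le\ell_n(G')+Cn^{-3}$ on the event $\max_i|X_i|\le n$, which has probability at least $1-1/n$. A union bound with $s=Cd\tau$ completes the proof.

(ii) Let $|u|=1$ and $g(x)={\rm He}_r(u\cdot x)$. By the Cauchy–Schwarz inequality,

$$\Big|\int(u\cdot\theta)^r\,d(G-G^0)\Big|=|(P_G-P)g|\le\mathsf H(G)\sqrt{2P_Gg^2+2Pg^2}\le C\,\mathsf H(G).$$

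The general case follows by polarization. ∎

### B.2 Proof of Lemma 5.3

Under any $P_G$, the variable $t$ is bounded by a constant plus the norm of a standard normal vector of dimension at most $2k$. The set $\{t>\tau\}\cup\{|x|>n\}$ thus has probability at most $e^{-c\tau^2}$. By the Cauchy–Schwarz inequality, it contributes at most $n^{-3}$ to the mean of $n^Ce^{Ct}$. Together with $\|f_G-f_{G^0}\|_{L^1}\le2\mathsf H(G)$, this proves (ii).

For (i), let

$$\bar g=g\cdot\min\{1,(2-t/\tau)_+\}\cdot1_{\{|x|\le n\}}.$$

Then $\|\bar g\|_\infty\le\|g\|_{\rm in}$, and $\omega\mapsto\bar g_\omega$ is $n^C$-Lipschitz in the supremum norm. So the family $\{\bar g_\omega\}$ has an $n^{-3}$-net with at most $n^{Cd}$ elements. Hoeffding's inequality and a union bound give, with probability at least $1-1/n$,

$$|(P_n-P)\bar g|\le C\eta\sqrt\tau\,\|g\|_{\rm in}+n^{-2}\quad\text{for all }g .$$

We have already seen that $P|g-\bar g|\le n^{-3}$.

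It remains to bound $P_n|g-\bar g|$. With probability at least $1-1/n$, all observations have $|y_i|\le\tau$ and $|X_i|\le n$. On this event,

$$P_n|g-\bar g|\le\|g\|_{\rm out}\,P_n[t^21_{\{t>\tau\}}]\le4\|g\|_{\rm out}\,P_ne_U^2,\qquad e_U:=(|U^\top z|-\tau/2)_+ .$$

For a fixed frame we have $Pe^{e_U^2/4}\le1+1/n$. Hence $nP_ne_U^2\le4(s+1)$ with probability at least $1-e^{-s}$. A union bound over an $n^{-4}$-net of the frames gives $\sup_UP_ne_U^2\le C\eta^2\tau$ with probability at least $1-C/n$. ∎

## C Proofs of Section 6

### C.1 Proof of Lemma 6.3

Let $G\in\mathcal A$, and take a frame whose range contains all $b_j$. Put $s=L_G/L_{G^0}-1$ and

$$T=\sum_{r=1}^{2k-2}\frac{\Delta_r}{r!}{\rm He}_r(\xi)+\sum_{r=0}^{k-1}\frac{B_r\cdot z}{r!}{\rm He}_r(\xi)+\frac{z^\top\Sigma z-\operatorname{tr}\Sigma}2 .$$

We have

$$L_G-L_{G^0}=\int L_a(y)\,d(\mu-\mu^0)+\int L_a(y)\,(b\cdot z)\,dG+\int L_a(y)\big(L_b(z)-1-b\cdot z\big)\,dG .$$

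On $\{t\le2\tau\}$ all exponents are bounded, because $\epsilon\tau\le1$. In the three integrals we expand $L_a$ to degree $2k-2$, $k-1$ and $0$, respectively. We expand $L_b$ to degree two. Up to powers of $\tau$, the three Taylor remainders are at most

$$\epsilon^{2k-1},\qquad\epsilon^k\sqrt{\operatorname{tr}\Sigma},\qquad\epsilon\operatorname{tr}\Sigma .$$

Each of these is $\tilde O(\epsilon\eta)$. The retained terms form $T$ with $y$ in place of $\xi$, and they are $\tilde O(\eta)$. Moreover, $|y-\xi|\le\epsilon$ and $1/L_{G^0}=1+\tilde O(\epsilon)$. Thus

$$T=\tilde O(\eta),\qquad s=T+\tilde O(\epsilon\eta)\qquad\text{on }\{t\le2\tau\}.\tag{C.1}$$

Consider the admissible family $g=\log(1+s)-T$, indexed by $G$ and the frame. By (C.1), $\|g\|_{\rm in}\preceq\epsilon\eta$. We have $|\log(1+s)|\le C\epsilon t$ everywhere, and $|T|\preceq\eta t^2$ where $|y|\le\tau$. So $\|g\|_{\rm out}\preceq\epsilon$. Lemma 5.3(i) gives $(P_n-P)g=\tilde O(\epsilon\eta^2)$, uniformly on $\mathcal A$.

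Since $Ps=0$, equation (C.1) and Lemma 5.3(ii) give

$$P\log(1+s)=P[\log(1+s)-s]=-\tfrac12PT^2+\tilde O(\epsilon\eta^2).$$

As $PT=0$, we conclude that

$$\ell_n(G)=P_nT-\tfrac12PT^2+\tilde O(\epsilon\eta^2).$$

By the orthogonality of the Hermite polynomials,

$$P_nT-\tfrac12PT^2=\Lambda(G)+\sum_{r=1}^{2k-2}\frac{\Delta_r}{r!}\,P_n{\rm He}_r(\xi).$$

The last sum is $O_P(\eta\tau n^{-1/2})=O_P(\eta^2\tau d^{-1/2})$, uniformly on $\mathcal A$. By the choice of $A$, both error terms are $o_P(\eta^2)$. ∎

### C.2 Proof of Lemma 6.4

Let $Z$ be the $n\times(d-1)$ matrix with rows $z_i$.

(i) Given the $\xi_i$, the vector $N_r$ is centred normal with covariance $n^{-1}(P_n{\rm He}_r^2(\xi)/r!)\,I_{d-1}$. The claim follows from the law of large numbers.

(ii) With probability at least $1-2e^{-s^2/2}$, all singular values of $Z$ lie within $\sqrt d+s$ of $\sqrt n$ [6, Theorem II.13]. This gives the bound on $\|S\|_{\rm op}$. By [2], the empirical spectral distribution of $S/(2\eta)$ converges to the semicircle law on $[-1,1]$ when $d\to\infty$ and $d/n\to0$. This gives the lower bound on $\lambda_{\max}(S)$.

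(iii) Fix $\lambda\ge0$ and condition on the $\xi_i$. Let $m\in\mathbb R^n$ have the entries $\lambda\,{\rm He}_{k-1}(\xi_i)/\sqrt{(k-1)!}$. Then $|m|^2/n=\lambda^2+o_P(1)$.

For unit vectors $e\in\mathbb R^n$ and $v\in V^\perp$, compare the Gaussian processes

$$e^\top Zv+e\cdot m\qquad\text{and}\qquad e\cdot\zeta+v\cdot\zeta'+e\cdot m,$$

where $\zeta$ and $\zeta'$ are independent standard normal vectors. Their means agree. The first has the smaller increments, because

$$\|ev^\top-e'v'^\top\|_F^2\le|e-e'|^2+|v-v'|^2 .$$

By the Sudakov–Fernique inequality [1, Theorem 2.2.3], it has the smaller expected supremum. Hence

$$\mathbb E\sup_{|v|=1}|Zv+m|\le\sqrt{n+|m|^2}+\sqrt d .$$

The supremum is a $1$-Lipschitz function of $Z$. So, with probability tending to one, it exceeds its mean by at most $d^{1/4}$. We square, subtract $n+|m|^2$ and divide by $2n$. This yields

$$\sup_{|v|=1}\Big(\tfrac12v^\top Sv+\lambda\,v\cdot N_{k-1}\Big)\le\big(\sqrt{1+\lambda^2}+o_P(1)\big)\eta .$$

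This is the claim for each fixed unit vector $(\lambda_1,\lambda_2)$ with $\lambda_1\ge0$ and $\lambda_2>0$. By (i) and (ii), the left side of the claim is $C\eta$-Lipschitz in $(\lambda_1,\lambda_2)$ with probability tending to one. Finite nets of the quarter circle and homogeneity give the uniform statement. ∎

## D Proofs of Section 7

### D.1 Proof of Lemma 7.3

Let $\delta=\mathsf H(\hat G_V)$. This is the Hellinger distance between the $y$-marginals of $P_{\hat G}$ and $P$. Hence $\delta\le\mathsf H(\hat G)\preceq\eta$.

**The comparison.** The map $a\mapsto(a,b(u\cdot a))$ sends $\hat G_V$ to $\hat G$. Let $G'$ be the image of $G^0$ under the same map. It is feasible by Subsection 7.2, so

$$0\le\ell_n(\hat G)-\ell_n(G')=\ell_n(\hat G_V)+P_ng,\qquad g:=\log\frac{L_{\hat G}}{L_{\hat G_V}}-\log\frac{L_{G'}}{L_{G^0}} .$$

We apply Lemma 5.1(i) to the sample $y_1,\dots,y_n$ in $V$. Since $\dim V<k$, this gives

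$$\delta^2\le2P_ng+C\tau/n .\tag{D.1}$$

**Smooth test functions.** Let $c_0,\dots,c_m$, with $m\le2k-1$, be the atoms of $\hat G_V$ and $G^0$. Their convex hull $K$ lies in a ball of radius $C/\tau$ about the origin. A smooth function $\phi$ on $V$ agrees at these points with its Kergin interpolant [16],

$$\sum_{r=0}^m\int\nabla^r\phi\Big(\sum_{i=0}^r\lambda_ic_i\Big)[a-c_0,\dots,a-c_{r-1}]\,d\lambda .$$

Here the $r$-th integral is over the standard $r$-simplex, of volume $1/r!$. The interpolant is a polynomial in $a$ of degree at most $2k-1$. Lemma 5.1(ii) therefore gives

$$\Big|\int\phi\,d(\hat G_V-G^0)\Big|\le C\delta\max_{r\le2k-1}\sup_K\|\nabla^r\phi\| .\tag{D.2}$$

**The size of $g$.** Take a frame whose range contains all $\beta_r$. Put $e(a)=L_{b(u\cdot a)}(z)-1$. Then

$$\frac{L_{\hat G}}{L_{\hat G_V}}=1+\frac{\int L_a(y)\,e(a)\,d\hat G_V}{\int L_a(y)\,d\hat G_V}.$$

The same formula with $G^0$ in place of $\hat G_V$ gives $L_{G'}/L_{G^0}$. Both ratios are averages of $1+e(a)$ over points of $K$. By (7.1), it follows that $|g|\le C\kappa t$ everywhere.

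Now let $|y|\le2\tau$ and $t\le2/\kappa$. This region contains $\{t\le2\tau\}$. On $K$, both $L_a(y)$ and $1+e(a)$ lie in $[c,C]$. Up to order $2k-1$, the derivatives of $L_a(y)$ in $a$ are $\tilde O(1)$. The function $e$ and its derivatives are $O(\kappa t)$. Applying (D.2) to numerator and denominator gives $|g|\preceq\delta\kappa t$.

For $t>2/\kappa$ we use $|g|\le C\kappa t\le C\kappa^2t^2$. Altogether,

$$\|g\|_{\rm in}\preceq\delta\kappa,\qquad\|g\|_{\rm out}\preceq\delta\kappa+\kappa^2 .$$

**The mean of $g$.** The functions $g$ form an admissible family, indexed by the values of $(w_j,a_j,u,\beta_r,U)$ that satisfy the constraints of a regular fit. Lemma 5.3 gives

$$|(P_n-P_{\hat G})g|\preceq\delta\kappa\eta+\kappa^2\eta^2+n^{-2}.$$

Since $\int L_{G'}(y,z)\varphi(z)\,dz=L_{G^0}(y)$, we have $P_{\hat G}e^{-g}=1$. Hence

$$P_{\hat G}g=P_{\hat G}(e^{-g}-1+g)\preceq\delta^2\kappa^2+n^{-2}\preceq\kappa^2\eta^2+n^{-2}.$$

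Inserting both bounds into (D.1) gives $\delta^2\preceq\delta\kappa\eta+\kappa^2\eta^2+1/n$. The lemma follows. ∎

### D.2 Proof of Lemma 7.4

Consider all $G=\sum_jw_j\delta_{(a_j,b(a_j))}$ with $D\le1/\tau$, $h\ge\eta$ and $|\beta_r|\le D^{k-1-r}$. These include every regular fit, and they satisfy $\eta\le D^2$. Let $v\in V^\perp$ be a unit vector. Take a frame whose range contains $v$ and all $\beta_r$.

**Two scores.** For $\zeta\in\mathbb C$, with the bilinear dot product, put

$$F(\zeta)=\exp\big(\zeta y-\zeta^2/2+b(\zeta)\cdot z-b(\zeta)\cdot b(\zeta)/2\big).$$

Then $L_G=\sum_jw_jF(a_j)$. For a contour enclosing $a_1,\dots,a_k$, define

$$s(x)=\frac1{2\pi iL_G}\oint\frac{F(\zeta)}{p(\zeta)^2}\,d\zeta,\qquad s_v(x)=\frac1{2\pi iL_G}\oint\frac{v\cdot(z-b(\zeta))\,F(\zeta)}{p(\zeta)}\,d\zeta .$$

These are divided differences at $a_1,a_1,\dots,a_k,a_k$ and at $a_1,\dots,a_k$, respectively. For all real $a$,

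$$P_G[F(a)/L_G]=1,\qquad P_G[(z-b(a))F(a)/L_G]=0 .$$

Hence $P_Gs=P_Gs_v=0$.

A regular $\hat G$ has $k$ interior atoms $\theta_j$ with positive weights. Its first-order conditions are

$$P_n[L_{\theta_j}/L_{\hat G}]=1,\qquad P_n[(x-\theta_j)L_{\theta_j}/L_{\hat G}]=0 .$$

So $a\mapsto P_n[F(a)/L_{\hat G}]-1$ has a double zero at each $a_j$, which gives $P_ns=0$. The second condition also gives $P_ns_v=0$. Thus

$$(P_n-P_{\hat G})s=(P_n-P_{\hat G})s_v=0 .\tag{D.3}$$

**Small $t$.** Let $t\le2\tau$, and integrate over the circle $|\zeta|=2/\tau$. The exponent of $F$ is bounded on and inside this circle. On the circle,

$$|b(\zeta)-\zeta^{k-1}\beta|\le kD,\qquad 1/p(\zeta)=\zeta^{-k}+\tilde O(D).$$

Moreover, $1/L_G=1+\tilde O(D)$. We replace $b(\zeta)$ by $\zeta^{k-1}\beta$, $p(\zeta)$ by $\zeta^k$ and $L_G$ by $1$. The integrals then become Taylor coefficients, and we obtain

$$s=Q_\beta(y,z)+\tilde O(D),\qquad s_v=M_v(y,z)+\tilde O(D),\tag{D.4}$$

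where

$$M_v(y,z)=(v\cdot z)\Big(\frac{{\rm He}_{k-1}(y)}{(k-1)!}+\beta\cdot z\Big)-v\cdot\beta .$$

We have $|y-\xi|\le D$, and no clipping occurs in this region. So (D.4) also holds with $\bar Q_\beta$ and $M_v(\xi,z)$ on the right.

**Intermediate $t$.** Let $\tau<t\le1/D$ and $|y|\le\tau$. We use the circle of radius

$$\rho=2\min\{1/\tau,\ t^{-1/(k-1)}\}\ge2D .$$

On and inside it, $|\zeta y|\le2$ and $|b(\zeta)\cdot z|\le k\rho^{k-1}t\le C$. Hence $|F|\le C$ there, and $L_G\ge c$. On the circle, $|p|\ge(\rho/2)^k$. Therefore

$$|s|\le C\rho^{1-2k}\preceq t^3\le t^2/D,\qquad|s_v|\le Ct\rho^{1-k}\preceq t^2 .$$

Both bounds are $\tilde O(t^2D/\eta)$, because $\eta\le D^2$.

**Arbitrary $t$.** We integrate over the boundary of the union of the discs of radius $1/t$ about the $a_j$. On the arcs centred at $a_j$ we have $|\zeta-a_l|\ge|\zeta-a_j|$ for all $l$. Hence $|\zeta-a_l|\ge|a_j-a_l|/2$, and

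$$|p(\zeta)|\ge2^{1-k}\,|p'(a_j)|/t .$$

On $|\zeta|\le2$, the exponent of $F$ has derivative at most $Ct$ in modulus. So $|F(\zeta)|\le CF(a_j)$ on these arcs. By Lemma 4.2(i), $p'(a_j)^{-2}\le w_j/h$. Therefore

$$|s|\le\frac{Ct}{L_G}\sum_j\frac{F(a_j)}{p'(a_j)^2}\le\frac{Ct}h .$$

Evaluating $s_v$ by residues and using $|p'(a_j)|\le C$ gives

$$|s_v|\le\frac{Ct}{L_G}\sum_j\frac{F(a_j)}{|p'(a_j)|}\le\frac{Ct}h .$$

This verifies the growth condition in Definition 5.2. For $t>1/D$ it also gives the bound $Ct^2D/\eta$.

**Putting the bounds together.** The functions $s-\bar Q_\beta$ and $s_v-M_v(\xi,z)$ form admissible families with

$$\|\cdot\|_{\rm in}\preceq D,\qquad\|\cdot\|_{\rm out}\preceq D/\eta .$$

We apply Lemma 5.3(i) to them. We apply Lemma 5.3(ii) to $s-Q_\beta(y,z)$ and $s_v-M_v(y,z)$. All four errors are $\tilde O(\eta D)$, since $\mathsf H(\hat G)\preceq\eta$ and $n^{-2}\le\eta D$.

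The functions $\bar Q_\beta$, $M_v(\xi,z)$ and $M_v(y,z)$ have mean zero under $P$. Thus (D.3) becomes

$$P_nM_v(\xi,z)-P_{\hat G}M_v(y,z)=\tilde O(\eta D),\qquad P_n\bar Q_\beta-(P_{\hat G}-P)Q_\beta=\tilde O(\eta D).$$

In the first equation,

$$P_nM_v(\xi,z)=v\cdot(N+S\beta),\qquad P_{\hat G}M_v(y,z)=v\cdot\Big(\frac{B_{k-1}}{(k-1)!}+\Sigma\beta\Big).$$

Taking the supremum over $v$ gives (7.4).

For (7.5), take a frame whose range contains $\beta$ and $\beta'$. Then $|\bar Q_\beta-\bar Q_{\beta'}|\preceq|\beta-\beta'|\,t$ everywhere. Lemma 5.3(i) gives

$$|P_n(\bar Q_\beta-\bar Q_{\beta'})|\preceq\eta|\beta-\beta'|+n^{-2},$$

uniformly over $|\beta|,|\beta'|\le1$. Combined with the second equation, this proves (7.5). ∎

### D.3 Proof of Lemma 7.5

Let $\mathcal E$ be the event that $\max\{\|S\|_{\rm op},|N|\}\le\eta\tau$ and $\max_i|z_i|\le n$. It has probability at least $1-C/n$. For $S$, this follows from the singular value bound in Appendix C.2 with $s=\sqrt{2\tau}$. For $N$, it follows from conditional normality and Chebyshev's inequality for $P_n{\rm He}_{k-1}^2(\xi)$.

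Let $\sigma_1,\dots,\sigma_n$ be independent uniform signs, independent of the data. Apply the reflection (7.3) to $(\xi_i,z_i)$ whenever $\sigma_i=-1$. This preserves the law of $(\xi_i,z_i)_{i\le n}$. It leaves each $z_iz_i^\top$ and each $z_i{\rm He}_{k-1}(\xi_i)$ unchanged. Hence it leaves $S$, $N$, $\mathcal E$ and $\beta(\cdot)$ unchanged. It multiplies $\bar Q_{\beta(\lambda)}(\xi_i,z_i)$ by $\sigma_i$.

It therefore suffices to bound, on $\mathcal E$ and conditionally on the $(\xi_i,z_i)$,

$$\sup_{2\eta\tau\le\lambda\le2}\Big|\frac1n\sum_{i=1}^n\sigma_i\,\bar Q_{\beta(\lambda)}(\xi_i,z_i)\Big| .$$

On $\mathcal E$ we have $|\beta(\lambda)|\le1$. So the summands are $\tilde O(1)$, and they are $n^C$-Lipschitz in $\lambda$. Hoeffding's inequality and a union bound over a grid of $n^{C}$ values of $\lambda$ show that the supremum is $\tilde O(n^{-1/2})$ with conditional probability at least $1-1/n$. ∎
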